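\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[centering,totalwidth=400pt,totalheight=620pt]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[arrow,matrix]{xy}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Lpm}{\mathbf{LP}_{\mathcal M}}
\newcommand{\atwo}{\mathbf 2}
\newcommand{\Ps}{\mathit{Ps}}
\newcommand{\RE}{\mathit{RE}}
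\newcommand{\ev}{\mathit{ev}}
\newcommand{\ob}{\mathit{ob}}
\newcommand{\op}{\mathit{op}}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title[Bilimits and accessibility]{Bilimits and the accessibility of
pseudonatural transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Accessible category, $2$-category, flexible limit, bilimit.}

\begin{abstract}
Bourke proved that a certain class of accessible $2$-categories with flexible
limits and filtered colimits is stable under passing from $\C$ to the
$2$-category $\Ps(\A,\C)$ of $2$-functors and pseudonatural transformations,
provided that $\A$ is cellular. We give a short and direct proof. The limits and
the colimits come from a single lifting argument, and accessibility is read off
from the strict functor $2$-category.
\end{abstract}

\maketitle

\section{Introduction}

Accessible categories \cite{MP,AR} arise as categories of models of infinitary
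theories, whilst two-dimensional universal algebra \cite{BKP,BKPS} studies
categories with structure and the functors preserving it up to coherent
isomorphism. The two subjects were linked by Bourke \cite{Bourke}, who showed
that monoidal categories, bicategories, regular categories and many other
structures form, with their pseudomorphisms, accessible $2$-categories. Indeed
these lie in a class $\Lpm$ of accessible $2$-categories with well-behaved
flexible limits and filtered colimits.

The examples rest upon one result, Theorem~5.8 of \cite{Bourke}. For
$\C\in\Lpm$ and a cellular $2$-category $\A$, it says that $\Ps(\A,\C)$ is again
in $\Lpm$, with pointwise flexible limits and filtered colimits, and that
restriction along a cellular $2$-functor is an isofibration. The proof given
there first establishes closure properties of $\Lpm$ under limits of
$2$-categories. It then treats $\A=\atwo$ by identifying $\Ps(\atwo,\C)$ with a
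$2$-category of spans, a case which for $\C=\Cat$ is due to Makkai. From this it
passes to the generating cofibrations, and concludes by induction over the cells
of $\A$.

Our aim is to prove the whole theorem, Theorem~\ref{thm:main} below, without any
of these stages. We treat all $\A$ at once, by means of three observations.
\begin{itemize}
\item A limit or colimit in $\C$ that is also a \emph{bilimit} or
\emph{bicolimit} lifts pointwise to $\Ps(\A,\C)$. This takes one application of
the lifting property of $\A$.
\item Flexible limits are always bilimits, and filtered colimits are bicolimits
when $\C\in\Lpm$.
\item $\Ps(\A,\C)$ has the \emph{same objects} as the strict functor
$2$-category $[\A,\C]$. Each of them is therefore already a filtered colimit of
pointwise small objects, and these remain small in $\Ps(\A,\C)$.
\end{itemize}
No result of \cite{Bourke} is assumed. From the theory of accessibility we need
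only the limit and uniformization theorems for ordinary categories.

Several of the ingredients have a history. That filtered colimits are bicolimits
in $\Cat$ is Lemma~5.4.9 of \cite{MP}, and Lack and Rosick\'y \cite{LR} deduce
such statements from the stability of weak equivalences under filtered colimits.
Bourke and Lack take the analogous property as an axiom for accessible
$\infty$-cosmoi \cite{BL1}, and study the accessibility of retract equivalences
in the $2$-categorical case in Section~5 of \cite{BL2}. We accordingly claim no
novelty for Proposition~\ref{prop:bicolimit}, whose proof uses pseudolimits of
arrows much as the span construction of \cite{Bourke} does. The lifting of limits
to $2$-categories of pseudomorphisms goes back to \cite{BKP} and Remark~7.2 of
\cite{BKPS}. The transport of cofibrant structure along equivalences is a theme
of \cite{Kelly,Lack2}, and viewing limit cones as a trivial fibration over
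diagrams is familiar from quasicategories \cite{Lurie}. What we add is
Proposition~\ref{prop:lift}, which handles limits and colimits together, and the
reduction of accessibility to the strict case. In a different direction, Gambino
and Tendas \cite{GT} have recently recovered the accessibility of several of
Bourke's examples by presenting them as models of logical theories.

Section~\ref{sect:background} recalls the definitions.
Section~\ref{sect:lemmas} contains the elementary lemmas on pseudonatural
transformations, and these are applied in Section~\ref{sect:limits} to construct
the limits and colimits. In Section~\ref{sect:acc} we turn to accessibility and
prove the theorem.

\section{Background and terminology}\label{sect:background}

All $2$-categories are locally small, and $\A$, $\B$ and $\J$ are small. The
underlying category of $\C$ is $\C_0$. Juxtaposition denotes horizontal
composition and a dot denotes vertical composition. A morphism $m$ is a
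\emph{retract equivalence} if $ms=1$ and $sm\cong1$ for some $s$. A $2$-functor is
an \emph{isofibration} if its underlying functor lifts isomorphisms.

\subsection{Pseudonatural transformations}
Let $X,Y:\A\to\C$ be $2$-functors. By a \emph{pretransformation}
$\theta:X\to Y$ we mean a choice of $1$-cells $\theta_a:Xa\to Ya$ and of
invertible $2$-cells $\theta_f:Yf\,\theta_a\Rightarrow\theta_b\,Xf$ for
$f:a\to b$, subject to no axioms. It is \emph{pseudonatural} if
\begin{align}
\theta_f&=(\theta_h\,Xg)\cdot(Yh\,\theta_g)
  &&\text{whenever $f=hg$,}\tag{P1}\label{P1}\\
(\theta_b\,X\alpha)\cdot\theta_f&=\theta_{f'}\cdot(Y\alpha\,\theta_a)
  &&\text{for each $\alpha:f\Rightarrow f'$.}\tag{P2}\label{P2}
\end{align}
The unit axiom follows from \eqref{P1} by invertibility. A family
$\rho_a:\theta_a\Rightarrow\phi_a$ is a \emph{modification} if
\begin{equation}
(\rho_b\,Xf)\cdot\theta_f=\phi_f\cdot(Yf\,\rho_a)
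\qquad\text{for each $f:a\to b$.}\tag{M}\label{M}
\end{equation}
Each instance of these three axioms is an equation in a category $\C(Xa,Yb)$.
Pretransformations compose associatively by
\begin{equation}\label{eq:comp}
(m\theta)_a=m_a\theta_a,\qquad (m\theta)_f=(m_b\theta_f)\cdot(m_f\theta_a),
\end{equation}
and we put $(m\rho)_a=m_a\rho_a$.

The $2$-functors, pseudonatural transformations and modifications form the
$2$-category $\Ps(\A,\C)$, whose homs we abbreviate to $\Ps(X,Y)$. Allowing only
$2$-natural transformations gives $[\A,\C]$. A limit or colimit is
\emph{pointwise} if it is preserved by each evaluation $2$-functor $\ev_a$.

\subsection{Cellularity}
The four generating cofibrations of \cite{Lack1} respectively adjoin an object, a
$1$-cell, a $2$-cell and an equation between parallel $2$-cells. A $2$-functor is
\emph{cellular} if it is a transfinite composite of pushouts of coproducts of
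these, and $\A$ is cellular if $\varnothing\to\A$ is so. In that case $\A^{\op}$
is cellular too, as each generator is isomorphic to its opposite.

A \emph{trivial fibration} is a $2$-functor which is surjective on objects, and
whose functors between homs are surjective on objects and fully faithful. These
conditions spell out the right lifting property against the generators. Hence
cellular $2$-functors have the left lifting property against trivial fibrations.

\subsection{Limits that are bilimits}
Let $W:\J\to\Cat$ be a weight and $E:\J\to\C$ a diagram. A \emph{cone} with
vertex $Z$ is a $2$-natural transformation $W\to\C(Z,E-)$, and a
\emph{pseudocone} is a pseudonatural one. A limit cone, with vertex $L$, induces
an isomorphism from $\C(Z,L)$ to the category of cones with vertex $Z$. We say
that the limit \emph{is a bilimit} if every pseudocone over $E$ is isomorphic to a
cone. In other words, the induced functor
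\[
\C(Z,L)\longrightarrow\Ps(\J,\Cat)(W,\C(Z,E-))
\]
is an equivalence for each $Z$. Colimits are treated dually.

If $W$ is \emph{flexible} then each pseudonatural transformation out of $W$ is
isomorphic to a $2$-natural one \cite{BKP,BKPS}, so flexible limits are bilimits.
They include products, powers and pseudolimits of arrows. The \emph{finite}
flexible limits are those generated by finite products, inserters, equifiers and
splittings of idempotents. They include powers by the arrow category $\atwo$.

\subsection{Accessibility}
Filtered colimits in a $2$-category are understood in the $\Cat$-enriched sense.
An object $Z$ is \emph{$\lambda$-presentable} if $\C(Z,-):\C\to\Cat$ preserves
$\lambda$-filtered colimits. We call $\C$ \emph{accessible} if, for some regular
$\lambda$, it has $\lambda$-filtered colimits and every object is such a colimit
of objects from a fixed set of $\lambda$-presentables. Filtered colimits in $\Cat$
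are computed on the sets of objects and of arrows, so $\C_0$ is then accessible.
We use two classical theorems about ordinary categories.
\begin{itemize}
\item \emph{The limit theorem} \cite[Theorem~5.1.6]{MP}. Small bilimits of
accessible categories and accessible functors are accessible, as are their
projections. This covers products, powers, inserters, equifiers and, by
\cite{JS}, pullbacks of isofibrations.
\item \emph{The uniformization theorem} (\cite[Section~2.4]{MP},
\cite[Theorem~2.19]{AR}). Given a set of accessible functors, there are
arbitrarily large regular $\mu$ such that their domains and codomains are
$\mu$-accessible, and the functors preserve $\mu$-filtered colimits and
$\mu$-presentable objects.
\end{itemize}

\begin{Def}[\cite{Bourke}]\label{def:lpm}
A $2$-category $\C$ belongs to $\Lpm$ when
\begin{enumerate}
\item[(a)] it has flexible limits and filtered colimits, and finite flexible
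limits commute with filtered colimits;
\item[(b)] it is accessible;
\item[(c)] the full subcategory $\RE(\C)_0\subseteq\C_0^{\atwo}$ of retract
equivalences is accessible and closed under filtered colimits.
\end{enumerate}
The morphisms of $\Lpm$ are the $2$-functors preserving flexible limits and
filtered colimits.
\end{Def}

\section{Factoring and transporting pseudonatural transformations}
\label{sect:lemmas}

In this section $\C$ is an arbitrary $2$-category. We begin with the effect of
postcomposition on the axioms.

\begin{Lemma}\label{lem:whisker}
Let $m:Y\to Y'$ be pseudonatural, let $\theta,\phi:X\to Y$ be pretransformations
and let $\rho_a:\theta_a\Rightarrow\phi_a$ be a family of $2$-cells. An instance
of \eqref{P1}, \eqref{P2} or \eqref{M} holds for $m\theta,m\phi,m\rho$ just when
the same instance for $\theta,\phi,\rho$ holds after whiskering by $m_b$.
\end{Lemma}
\begin{proof}
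Write the instance for $\theta,\phi,\rho$ as $\kappa=\kappa'$. As $m_f$ is
invertible, it suffices to see that the instance for $m\theta,m\phi,m\rho$ is
\[
(m_b\kappa)\cdot(m_f\theta_a)=(m_b\kappa')\cdot(m_f\theta_a).
\]
On the left this is immediate from \eqref{eq:comp}. On the right it follows from
\eqref{eq:comp} and, in the three cases respectively,
\begin{align*}
(m_h\,\theta_{a'}Xg)\cdot(Y'h\,m_{a'}\theta_g)\cdot(Y'h\,m_g\theta_a)
  &=(m_b\,Yh\,\theta_g)\cdot(m_f\theta_a),\\
(m_{f'}\theta_a)\cdot(Y'\alpha\,m_a\theta_a)
  &=(m_b\,Y\alpha\,\theta_a)\cdot(m_f\theta_a),\\
(m_f\phi_a)\cdot(Y'f\,m_a\rho_a)
  &=(m_b\,Yf\,\rho_a)\cdot(m_f\theta_a),
\end{align*}
where $a'$ is the codomain of $g$. The first is interchange followed by
\eqref{P1} for $m$, the second is \eqref{P2} for $m$, and the third is
interchange.
\end{proof}

\begin{Lemma}\label{lem:factor}
Let $m:Y\to Y'$ and $X$ in $\Ps(\A,\C)$ be such that each $\C(Xa,m_b)$ is fully
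faithful. Then $\Ps(X,m)$ is fully faithful. Moreover, given a pseudonatural
$\xi:X\to Y'$, any $1$-cells $\theta_a$ with $m_a\theta_a=\xi_a$ are the components
of a unique pseudonatural $\theta:X\to Y$ with $m\theta=\xi$.
\end{Lemma}
\begin{proof}
The components of a modification $m\theta\to m\phi$ lift uniquely through the
$m_a$. Likewise the equation $m_b\theta_f=\xi_f\cdot(m_f\theta_a)^{-1}$ has a
unique solution $\theta_f$, which is invertible. In both cases the axioms hold by
Lemma~\ref{lem:whisker} and faithfulness.
\end{proof}

\begin{Cor}\label{cor:pointwise}
A morphism $m:Y\to Y'$ of $\Ps(\A,\C)$ is a retract equivalence, or is
invertible, just when each of its components is so.
\end{Cor}
\begin{proof}
Evaluation preserves both properties. If the $m_a$ are retract equivalences then
Lemma~\ref{lem:factor}, with $\xi=1_{Y'}$, extends chosen sections $s_a$ to a
section $s$ of $m$. Since $msm=m$ and $\Ps(Y,m)$ is fully faithful, $sm\cong1$. If
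the $m_a$ are invertible then $sm=1$ by the uniqueness in the lemma.
\end{proof}

Cellularity enters the paper only through the next lemma.

\begin{Lemma}\label{lem:transport}
Let $S$ be a class of morphisms in a $2$-category $\E$ such that $\E(Z,m)$ is an
equivalence whenever $m\in S$ and $Z$ is the domain of a member of $S$. Let
$F:\A\to\B$ be cellular, and let $Y:\B\to\E$ send each object to the codomain of
a member of $S$. Then each pseudonatural $X\to YF$ with components in $S$ is the
restriction along $F$ of a pseudonatural $L\to Y$ with components in $S$.
\end{Lemma}
\begin{proof}
After discarding members of $S$, we may suppose it to be a set. Let $\K$ be the
$2$-category whose objects are the members of $S$, whose morphisms
$(z,e,\sigma):m\to m'$ are squares filled by an invertible $2$-cell
$\sigma:em\Rightarrow m'z$, and whose $2$-cells
$(z,e,\sigma)\Rightarrow(z',e',\sigma')$ are pairs $\zeta:z\Rightarrow z'$,
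$\epsilon:e\Rightarrow e'$ with $(m'\zeta)\cdot\sigma=\sigma'\cdot(\epsilon m)$.
Composition is by pasting. By \eqref{P1} and \eqref{P2}, a $2$-functor into $\K$
is precisely a pseudonatural transformation with components in $S$.

Let $\E'\subseteq\E$ be the full sub-$2$-category on the codomains of members of
$S$. The codomain $2$-functor $\K\to\E'$ is surjective on objects. Given $m$ and
$m'$ in $S$, with $Z$ the domain of $m$, essential surjectivity of $\E(Z,m')$
provides $(z,\sigma)$ for each $e$, and full faithfulness provides a unique
$\zeta$ for each $\epsilon$. Thus $\K\to\E'$ is a trivial fibration. The given
transformation is the top of a commutative square
\[
\xymatrix{\A\ar[r]\ar[d]_F & \K\ar[d]\\ \B\ar[r]_Y\ar@{-->}[ur] & \E'}
\]
and any diagonal filler is an extension of the required kind.
\end{proof}

\section{Pointwise limits and filtered colimits}\label{sect:limits}

We now construct the limits and colimits in $\Ps(\A,\C)$. The idea is to regard
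cones as morphisms in a larger $2$-category. Lemma~\ref{lem:transport} then
assembles the pointwise limits into a $2$-functor, and Lemma~\ref{lem:factor}
gives its universal property.

\begin{Prop}\label{prop:lift}
Let $\A$ be cellular and $W:\J\to\Cat$ a weight. If $W$-weighted limits exist in
$\C$ and are bilimits, then $\Ps(\A,\C)$ has pointwise $W$-weighted limits. The
same holds for colimits.
\end{Prop}
\begin{proof}
Let $\E$ be the $2$-category obtained from the disjoint union of $\C$ and
$\Ps(\J,\C)$ by adding the pseudocones as morphisms from objects to diagrams:
\[
\E(Z,E)=\Ps(\J,\Cat)(W,\C(Z,E-)),\qquad \E(E,Z)=\varnothing.
\]
Composition is given by the $2$-functoriality of the first formula in $Z\in\C$ and
$E\in\Ps(\J,\C)$. By hypothesis, if $m$ is a limit cone and $Z\in\C$ then
$\E(Z,m)$ is an equivalence.

Consider $D:\J\to\Ps(\A,\C)$. Exchanging the variables in the usual way
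\cite{Gray} gives a $2$-functor $\tilde D:\A\to\Ps(\J,\C)\subseteq\E$, with
$\tilde Da=\ev_aD$, $(\tilde Df)_j=(Dj)f$ and $(\tilde Df)_u=(Du)_f^{-1}$. For
$X:\A\to\C$ we have the following description of cones.
\begin{itemize}
\item[($*$)] The cones over $D$ with vertex $X$ form the full subcategory of
$\Ps(\A,\E)(X,\tilde D)$ on those $\xi$ whose components $\xi_a$ are cones, rather
than mere pseudocones.
\end{itemize}
Indeed, a cone over $D$ assigns a pseudonatural $\xi^x:X\to Dj$ to each object
$x\in Wj$, and a modification to each arrow of $Wj$. Its components at $a$ form a
cone $\xi_a$ over $\tilde Da$. For $f:a\to b$, the family $(\xi^x_f)_x$ is a
$2$-cell $\tilde Df\,\xi_a\Rightarrow\xi_b\,Xf$ of $\E$ just when it is natural
in $x$ and
\[
\xi^{Wu(x)}_f=((Du)_b\,\xi^x_f)\cdot((Du)_f\,\xi^x_a)\qquad\text{for each }u:j\to k.
\]
The first condition is \eqref{M} at $f$ for the modifications just mentioned. The
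second is, by \eqref{eq:comp}, the part at $f$ of the cone equation
$\xi^{Wu(x)}=Du\,\xi^x$. Finally \eqref{P1}, \eqref{P2} and \eqref{M} in $\E$ are
checked one $x$ at a time. This proves ($*$), and the identification respects
composition with morphisms into $X$.

Now apply Lemma~\ref{lem:transport} to $\varnothing\to\A$ and $\tilde D$, taking
for $S$ the limit cones. We obtain $L:\A\to\C$ and a pseudonatural
$\eta:L\to\tilde D$ whose components are limit cones. By ($*$) it is a cone over
$D$. If $\xi$ is any cone over $D$, with vertex $X$, then $\xi_a=\eta_a\theta_a$
for unique $1$-cells $\theta_a:Xa\to La$. Lemma~\ref{lem:factor}, applied in $\E$,
shows that $\xi=\eta\theta$ for a unique $\theta:X\to L$, and that
$\theta\mapsto\eta\theta$ is fully faithful. So $\eta$ is a limit cone, and it is
pointwise by construction.

The statement for colimits follows because $\A^{\op}$ is cellular and
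$\Ps(\A,\C)^{\op}\cong\Ps(\A^{\op},\C^{\op})$, by inverting the $2$-cells
$\theta_f$.
\end{proof}

This applies at once to flexible limits. The next result lets us apply it to
filtered colimits.

\begin{Prop}\label{prop:bicolimit}
If $\C\in\Lpm$ then filtered colimits in $\C$ are bicolimits.
\end{Prop}
\begin{proof}
Let $D:I\to\C$ be filtered, with colimit $c:D\to\Delta\bar D$. We must show that
each pseudonatural $g:D\to\Delta Y$ is isomorphic to a $2$-natural
transformation.

Form the pseudolimit $Pi$ of each arrow $g_i$. It is universal with morphisms
$p_i:Pi\to Di$ and $q_i:Pi\to Y$ and an invertible
$\tau_i:q_i\Rightarrow g_ip_i$. The projection $p_i$ is representably fully
faithful and has the section induced by $(1,g_i,1)$, so it is a retract
equivalence. For $u:i\to j$ define $Pu:Pi\to Pj$ by
\[
p_j\,Pu=Du\,p_i,\qquad q_j\,Pu=q_i,\qquad \tau_j\,Pu=(g_up_i)\cdot\tau_i .
\]
By \eqref{P1} for $g$ this makes $P$ a functor. The three equations say that
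$p:P\to D$ and $q:P\to\Delta Y$ are $2$-natural and that $\tau:q\cong gp$ is a
modification.

Let $d:P\to\Delta\bar P$ be the colimit, and let $\bar p:\bar P\to\bar D$ and
$\bar q:\bar P\to Y$ be the induced morphisms, so that $\bar pd=cp$ and
$\bar qd=q$. By Definition~\ref{def:lpm}(c), $\bar p$ is a retract equivalence,
say with $s\bar p\cong1$. Hence, in $\Ps(I,\C)$,
\[
gp\;\cong\;q\;=\;\bar qd\;\cong\;\bar qs\bar pd\;=\;\bar qscp .
\]
By Corollary~\ref{cor:pointwise}, $p$ has a section in $\Ps(I,\C)$. Precomposing
with it gives $g\cong\bar qsc$, and $\bar qsc$ is $2$-natural.
\end{proof}

\section{Accessibility and the main theorem}\label{sect:acc}

We will take our presentable generators from $[\A,\C]$. We therefore need to know
that there are enough of them there, which is standard, and that they stay
presentable in $\Ps(\A,\C)$.

\begin{Lemma}\label{lem:strict}
If $\C$ is accessible and has powers, then $[\A,\C]_0$ is accessible and so is
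each $\ev_a:[\A,\C]_0\to\C_0$.
\end{Lemma}
\begin{proof}
Let $\G$ be a set of $\lambda$-presentable objects witnessing the accessibility
of $\C$, and let $K$ be a small category, $\kappa$-presentable for some
$\kappa\geq\lambda$. The functors $\C_0(G,-)$ with $G\in\G$ jointly reflect
isomorphisms. Both they and the functors
$\C_0(G,(-)^K)\cong\Cat_0(K,\C(G,-))$ preserve $\kappa$-filtered colimits. Hence
$(-)^K:\C_0\to\C_0$ is accessible.

A $2$-functor $X$ is an object of $\C_0^{\ob\A}$ equipped with morphisms
$Xa\to(Xb)^{\A(a,b)}$, satisfying unit equations between morphisms $Xa\to Xa$ and
composition equations between morphisms $Xa\to(Xc)^{\A(b,c)\times\A(a,b)}$. A
$2$-natural transformation is a morphism of $\C_0^{\ob\A}$ commuting with this
structure. So $[\A,\C]_0$ is obtained from $\C_0^{\ob\A}$ by an inserter and two
equifiers involving only accessible functors, and the limit theorem applies.
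\end{proof}

\begin{Lemma}\label{lem:presentable}
Let $\mu$ be an infinite regular cardinal exceeding the number of $2$-cells of
$\A$, and suppose that $\Ps(\A,\C)$ has pointwise $\mu$-filtered colimits. If each
$Xa$ is $\mu$-presentable in $\C$, then $X$ is $\mu$-presentable in $\Ps(\A,\C)$.
\end{Lemma}
\begin{proof}
Let $c^i:Y^i\to Y$ be a $\mu$-filtered colimit, so that
$\C(Xa,Yb)=\colim_i\C(Xa,Y^ib)$ for all $a$ and $b$. In these categories, any
fewer than $\mu$ objects lift to a common stage $i$. Fewer than $\mu$ arrows, or
isomorphisms, between objects so lifted then lift to a later stage, where passing
to a later stage means composing with a morphism $u:Y^i\to Y^j$ of the diagram.
Likewise, fewer than $\mu$ equations that hold in the colimit hold at a later
stage. Applying Lemma~\ref{lem:whisker} first to $c^i$ and then to $u$, we deduce
the following.
\begin{itemize}
\item[($\dagger$)] If a pretransformation $X\to Y^i$ becomes pseudonatural on
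composing with $c^i$, then it does so at a later stage. The same is true of a
family of $2$-cells that becomes a modification.
\end{itemize}
We must show that the comparison $\colim_i\Ps(X,Y^i)\to\Ps(X,Y)$ is invertible.

It is faithful, since equality of modifications is a matter of fewer than $\mu$
equations. It is full, since we may lift the components of a modification
$c^i\theta\to c^i\phi$ and then use ($\dagger$). If $c^i\theta=c^i\phi$, lift the
identity modification in this way. At a later stage the lift has identity
components, whereupon \eqref{M} says that $\theta$ and $\phi$ have become equal.
So the comparison is injective on objects.

Finally, let $\xi:X\to Y$ be pseudonatural, and choose $i$ and $1$-cells
$\theta_a$ with $\xi_a=c^i_a\theta_a$. For some $u:Y^i\to Y^j$ the isomorphisms
$\xi_f\cdot(c^i_f\theta_a)^{-1}$ lift to isomorphisms
\[
\gamma_f:u_b\,Y^if\,\theta_a\Rightarrow u_b\,\theta_b\,Xf .
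\]
Define a pretransformation $\phi:X\to Y^j$ by $\phi_a=u_a\theta_a$ and
$\phi_f=\gamma_f\cdot(u_f\theta_a)$. As $c^ju=c^i$, formula \eqref{eq:comp} gives
$(c^j\phi)_f=(c^j_b\gamma_f)\cdot(c^i_f\theta_a)=\xi_f$, so that $c^j\phi=\xi$. By
($\dagger$), $\phi$ becomes pseudonatural at a later stage. Thus the comparison is
surjective on objects.
\end{proof}

\begin{Theorem}[Bourke]\label{thm:main}
Let $\C\in\Lpm$.
\begin{enumerate}
\item For each cellular $2$-category $\A$, the $2$-category $\Ps(\A,\C)$ belongs
to $\Lpm$, and its flexible limits and filtered colimits are pointwise.
\item For each cellular $2$-functor $F:\A\to\B$ with $\A$ and $\B$ cellular, the
restriction $\Ps(F,\C):\Ps(\B,\C)\to\Ps(\A,\C)$ is a morphism of $\Lpm$ and an
isofibration.
\end{enumerate}
\end{Theorem}
\begin{proof}
For (1) we check the three conditions of Definition~\ref{def:lpm}.

(a) By Propositions~\ref{prop:lift} and~\ref{prop:bicolimit}, $\Ps(\A,\C)$ has
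pointwise flexible limits and filtered colimits. The evaluations jointly reflect
isomorphisms by Corollary~\ref{cor:pointwise}, so they jointly reflect these
limits and colimits. For the same reason, the commutation of finite flexible
limits with filtered colimits is inherited from $\C$.

(b) By Lemma~\ref{lem:strict} and uniformization, choose $\mu$ exceeding the
number of $2$-cells of $\A$ such that $[\A,\C]_0$ is $\mu$-accessible and each
$\ev_a:[\A,\C]_0\to\C_0$ preserves $\mu$-filtered colimits and $\mu$-presentable
objects. Let $\G$ be a set of representatives of the $\mu$-presentables of
$[\A,\C]_0$. Every $2$-functor $\A\to\C$ is a $\mu$-filtered colimit in
$[\A,\C]_0$ of objects of $\G$. This colimit is pointwise, so by (a) it is also a
colimit in $\Ps(\A,\C)$.

For $X\in\G$, each $Xa$ is $\mu$-presentable in $\C_0$. It is also
$\mu$-presentable in $\C$, because the objects and arrows of $\C(Xa,-)$ are given
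by $\C_0(Xa,-)$ and $\C_0(Xa,(-)^{\atwo})$, and $(-)^{\atwo}$ preserves filtered
colimits. By Lemma~\ref{lem:presentable}, $X$ is $\mu$-presentable in
$\Ps(\A,\C)$. Hence $\Ps(\A,\C)$ is accessible.

(c) By Corollary~\ref{cor:pointwise} there is a pullback
\[
\xymatrix{
\RE(\Ps(\A,\C))_0\ar[r]\ar[d] & \RE(\C)_0^{\ob\A}\ar[d]\\
\Ps(\A,\C)_0^{\atwo}\ar[r] & (\C_0^{\atwo})^{\ob\A}.}
\]
The lower functor preserves filtered colimits. The right one is the inclusion of
a replete full subcategory, accessible and closed under filtered colimits. So
$\RE(\Ps(\A,\C))_0$ is closed under filtered colimits, and it is accessible by the
limit theorem.

For (2), restriction preserves flexible limits and filtered colimits, since on
both sides these are preserved and jointly reflected by the evaluations. Given
$Y:\B\to\C$ and an isomorphism $X\to YF$ in $\Ps(\A,\C)$, apply
Lemma~\ref{lem:transport} with $\E=\C$ and $S$ the class of isomorphisms. It
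extends the given isomorphism to a pseudonatural $L\to Y$ with invertible
components, and this is invertible by Corollary~\ref{cor:pointwise}. Therefore
$\Ps(F,\C)$ is an isofibration.
\end{proof}

\begin{Remark}
The property in Proposition~\ref{prop:bicolimit} is necessary as well as
sufficient for the existence of pointwise filtered colimits. Indeed a
pseudonatural $g:D\to\Delta Y$ as in its proof is a filtered diagram in
$\Ps(\atwo,\C)$, and a pointwise colimit of this diagram provides a morphism
$\bar g:\bar D\to Y$ with $g\cong\bar gc$.
\end{Remark}

\end{document}
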